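\documentclass[10pt,envcountsame,envcountsect]{llncs}

\usepackage{latexsym,amsmath,amssymb}

\newcommand{\nt}[1]{\langle #1\rangle}
\newcommand{\up}{\mathrel{\uparrow}}
\newcommand{\val}{\mathit{val}}
\newcommand{\EXP}{\textup{EXPTIME}}

\title{On the Complexity of Deciding\\ Strong Sequentiality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  Strong sequentiality is the condition, due to Huet and L\'evy, under
  which a needed redex can be found from the left-hand sides of an
  orthogonal term rewriting system alone. It was asked in 1991 whether
  deciding this condition is NP-complete. We show that the problem is
  EXPTIME-complete, even over a fixed signature. The proof describes
  terms without an index by a finite grammar whose non-terminals are
  sets of overlaps between rules, and then stores the configurations of
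  an alternating machine in these sets. The lower bound holds for every
  class lying between the strongly sequential and the sequential
  systems. We also prove that NV-sequentiality is EXPTIME-complete.
\end{abstract}

\section{Introduction}

Orthogonal term rewriting systems are a standard model of first-order
functional programs and of their lazy evaluation. Huet and L\'evy
\cite{hl91} proved that, in such a system, repeatedly contracting a
\emph{needed} redex leads to the normal form whenever there is one.
Since neededness is undecidable, they singled out the \emph{strongly
  sequential} systems, in which a needed redex can be located without
looking at the right-hand sides, and they showed that this class is
decidable. Klop and Middeldorp \cite{km91} gave two further decision
procedures. The question whether the problem is NP-complete goes back
to their work, and is Problem~8 in the list of open problems in
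rewriting of \cite{djk91}.

The purpose of this paper is to determine the complexity of the
problem. We prove that it is \EXP-complete. It therefore has no
polynomial time algorithm, and it does not belong to NP unless
$\mathrm{NP}=\EXP$. Our starting point is a method used by Meyer
\cite{me04} to describe derivation relations. One first sorts the steps
of a derivation along the branches of the term, so that successive
steps communicate only through an overlap between two rules. These
overlaps then serve as the non-terminals of a finite grammar. We apply
this method to the reduction by which strong sequentiality is defined.
Each unevaluated position of a term is tested by a derivation of its
own, so our non-terminals are \emph{sets} of overlaps. The grammar shows
exactly what information can travel down a term. Our main construction
makes it carry a whole machine configuration.

Earlier work on the question consists of upper bounds. The best one is
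due to Comon \cite{co00}, who used tree automata to decide strong
sequentiality in exponential time; we show that this is optimal.
Durand \cite{du94} gave a polynomial algorithm for forward-branching
systems, which include the strongly sequential constructor systems.
Larger classes were obtained by refining the definition: left
sequential \cite{th87}, NV-sequential \cite{oy93} and growing
sequential systems \cite{ja96}, and the call-by-need classes of Durand
and Middeldorp \cite{dm05}. The bounds reported in \cite{dm05} beyond
strong sequentiality are doubly exponential, and we know of no earlier
lower bound. We prove that all these classes are \EXP-hard, and give a
matching upper bound for NV-sequentiality. Some of our tools are
borrowed. Lemmas \ref{lem:omega} and \ref{lem:minimal} rework arguments
of \cite{hl91,km91}. The game of Section \ref{sec:hard} is modelled on
the knowledge sets of Reif \cite{re84}. Lemma \ref{lem:sat} is an
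instance of the saturation technique found in \cite{co00,ja96,me04}.

Section \ref{sec:terms} fixes our notation, and Section \ref{sec:seq}
defines the classes we consider and states the main theorem. The grammar
is built in Section \ref{sec:grammar} and used for the lower bound in
Section \ref{sec:hard}. Section \ref{sec:nv} deals with NV-sequential
systems. Four auxiliary lemmas are proved in the appendix.

\section{Terms and Prefixes}
\label{sec:terms}

Let $F$ be a finite ranked alphabet with at least one constant, and
$T(F)$ the set of ground terms over $F$. We add two constants:
$\Omega$, which stands for an unevaluated subterm, and a marker
$\bullet$. From now on, a \emph{term} is a ground term over
$F\cup\{\Omega,\bullet\}$. Allowing variables in the terms to be
rewritten amounts to adding to $F$ a constant which occurs in no rule,
and affects none of our proofs.

We write $t/u$ for the subterm of $t$ at position $u$, and $t[s]_u$ for
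the result of replacing it by $s$. A \emph{hole} of $t$ is a position
labelled $\Omega$. If $r$ has $k$ holes, $r[t_1,\ldots,t_k]$ is obtained
by filling them with $t_1,\ldots,t_k$ from left to right. It is a
\emph{completion} of $r$ if all the $t_i$ are in $T(F)$. The
\emph{weight} of a term is its number of positions which are not holes.
We write $[n]$ for $\{1,\ldots,n\}$.

A term $r$ is a \emph{prefix} of $t$, written $r\leq t$, if
$t=r[t_1,\ldots,t_k]$ for some terms $t_i$. Two terms are
\emph{compatible}, written $s\up t$, if they are prefixes of a common
term. Equivalently, they carry the same symbol at every common position
which is a hole of neither. If $s\leq t$ and $t\up a$, then $s\up a$.
We put $a/u=\Omega$ when $u$ lies below a hole of $a$. With this
convention, for every hole $u$ of $r$,
\begin{equation}
  \label{eq:comp}
  r[s]_u\up a \quad\iff\quad r\up a\ \text{ and }\ s\up a/u .
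\end{equation}

We use regular tree grammars, whose productions replace a non-terminal
by a term with non-terminals at some of its leaves. Whether a given
non-terminal generates some term, or some term containing a given
constant, can be decided in time polynomial in the size of the grammar.

\section{Sequential Rewriting Systems}
\label{sec:seq}

Let $R$ be a finite left-linear term rewriting system over $F$, in which
no left-hand side is a variable. Replacing the variables of the
left-hand sides by $\Omega$ gives the set $L$ of \emph{patterns} of $R$.
A term $t$ is a \emph{redex} if $l\leq t$ for some $l\in L$, and a
\emph{preredex} if $\Omega<t<l$ for some $l\in L$. The system is
\emph{orthogonal} if distinct rules have incompatible patterns, and no
proper subterm of a pattern, other than $\Omega$, is compatible with a
pattern. A \emph{partial normal form} is a term without $\bullet$ which
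has at least one hole and contains no redex.

Besides the usual rewriting $\to_R$, we need two approximations of it.
\begin{itemize}
\item The \emph{NV-rewriting} $\to_{nv}$ acts on terms without holes. It
  replaces a redex by any completion of the corresponding right-hand
  side, whose variables are read as $\Omega$.
\item The \emph{$\Omega$-reduction} $\to_\Omega$ replaces by $\Omega$
  any subterm other than $\Omega$ which is compatible with a pattern.
\end{itemize}

\begin{definition}[\cite{hl91,oy93}]
  A hole $u$ of a partial normal form $t$ is
  \begin{itemize}
  \item an \emph{index} if no completion of $t[\bullet]_u$ is rewritten
    by $\to_R^*$ to a normal form in $T(F)$,
  \item an \emph{NV-index} if no completion of $t[\bullet]_u$ is
    rewritten by $\to_{nv}^*$ to a term in $T(F)$,
  \item a \emph{strong index} if $t[\bullet]_u$ is not rewritten by
    $\to_\Omega^*$ to a term without $\bullet$.
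  \end{itemize}
  The system $R$ is \emph{sequential} (resp.\ \emph{NV-sequential},
  \emph{strongly sequential}) if every partial normal form has an index
  (resp.\ an NV-index, a strong index).
\end{definition}

For strong indices we have taken as a definition their usual
characterization by $\Omega$-reduction \cite{hl91,km91}. An NV-index is
an index because $\to_R\ \subseteq\ \to_{nv}$ on terms without holes,
and a strong index is an NV-index by Lemma \ref{lem:omega} below. The
three classes of systems are thus nested. Our main result is the
following, where hardness refers to polynomial time many-one reductions.

\begin{theorem}
  \label{th:main}
  Let $\mathcal C$ be a class of orthogonal systems which contains all
  strongly sequential ones and only sequential ones. Then membership in
  $\mathcal C$ is \EXP-hard. Strong sequentiality and NV-sequentiality
  of orthogonal systems are \EXP-complete.
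\end{theorem}

It is obtained by putting together Corollary \ref{cor:upper} and
Theorems \ref{th:hard} and \ref{th:nv}.

\section{Derivation of Terms without a Strong Index}
\label{sec:grammar}

In this section $R$ is orthogonal. A partial normal form without a
strong index is called \emph{free}. We build a grammar which generates
only free terms, and which generates at least one if there is any.

The first step is to sort $\Omega$-reductions from the leaves to the
root. Let $\omega(\Omega)=\Omega$. For any other term
$t=f(t_1,\ldots,t_k)$, define the \emph{head} of $t$ as
$r=f(\omega(t_1),\ldots,\omega(t_k))$, and let
$$
\omega(t)=
\begin{cases}
  \Omega & \text{if $r$ is compatible with a pattern,}\\
  r & \text{otherwise.}
\end{cases}
$$
This sorted derivation subsumes all the others.

\begin{lemma}
  \label{lem:omega}
  The term $\omega(t)$ is the greatest $\Omega$-irreducible prefix of
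  $t$, and $t\to_\Omega^*\omega(t)$. Moreover:
  \begin{enumerate}
  \item if $s\leq t$ then $\omega(s)\leq\omega(t)$,
  \item if $t\to_\Omega^* t'$ then $\omega(t')=\omega(t)$,
  \item if $t/u$ is a redex then $\omega(t)\leq\omega(t[s]_u)$ for every
    $s$.
  \end{enumerate}
\end{lemma}

In particular, $u$ is a strong index of $t$ if and only if $\bullet$
occurs in $\omega(t[\bullet]_u)$. A term $t$ is \emph{soft} if
$\omega(t)=\Omega$. By the definition of $\omega$, every term other than
$\Omega$ is obtained by filling the holes of its head with soft terms.
A soft term is thus a stack of heads, which can be generated from the
root downwards. For minimal free terms, finitely many heads suffice.

\begin{lemma}
  \label{lem:minimal}
  Let $t$ be a free term of minimal weight. Then $t$ is soft,
  $t[\bullet]_u$ is soft for every hole $u$, and the head of every soft
  subterm of $t$ other than $\Omega$ is a preredex.
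\end{lemma}

Once the marker is inserted, a head may fail to vanish, and a pattern
starting higher in the term may then reach into it. The grammar has to
remember these overlaps. Let $O$ consist of $\Omega$ and of all subterms
of patterns. For $A\subseteq O$, a preredex $r$ and a hole $u$ of $r$,
define
$$
A\cdot(r,u)\ =\ \{\,a/u\ \mid\ a\in A\cup L,\ a\up r\,\}\ \subseteq\ O .
$$
The grammar $G_R$ has a non-terminal $\nt{A}$ for each $A\subseteq O$,
and two types of productions:
\begin{align*}
  \nt{A}\ &\longrightarrow\ \Omega
  && \text{if }\Omega\in A,\\
  \nt{A}\ &\longrightarrow\
  r[\nt{A\cdot(r,u_1)},\ldots,\nt{A\cdot(r,u_k)}]
  && \text{if $r$ is a preredex with holes }u_1,\ldots,u_k .
\end{align*}

\begin{theorem}
  \label{th:grammar}
  Every term generated by $G_R$ from $\nt{\emptyset}$ is free, and every
  free term of minimal weight is generated from $\nt{\emptyset}$.
\end{theorem}

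\begin{proof}
  Say that $A$ \emph{covers} a term $t$ if, for every hole $u$ of $t$,
  the term $\omega(t[\bullet]_u)$ is $\Omega$ or is compatible with a
  member of $A$. As $\omega(\bullet)=\bullet$, the set $A$ covers
  $\Omega$ if and only if $\Omega\in A$.

  We first show by induction that a term $t$ generated from $\nt A$ has
  a hole, is soft, is covered by $A$ and contains no redex. This is
  clear for $t=\Omega$. Otherwise $t=r[t_1,\ldots,t_k]$, where $r<l$ for
  some pattern $l$ and $t_i$ is generated from $\nt{A\cdot(r,u_i)}$. We
  have $k\geq1$, so $t$ has a hole. It is soft since
  $t\to_\Omega^*r\to_\Omega\Omega$.

  Let $u=u_iv$ be a hole of $t$ and let $w=\omega(t_i[\bullet]_v)$, so
  that $t[\bullet]_u\to_\Omega^*r[w]_{u_i}$. If $w=\Omega$, then
  $t[\bullet]_u$ is soft. If not, the induction hypothesis and
  (\ref{eq:comp}) give some $a\in A\cup L$ compatible with $r[w]_{u_i}$.
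  If $a\in L$, then $t[\bullet]_u$ is soft. If $a\in A$, then
  $\omega(t[\bullet]_u)\leq r[w]_{u_i}$ is compatible with $a$. Hence
  $A$ covers $t$.

  Suppose that $l'\leq t/p$ for some pattern $l'$. As the $t_i$ contain
  no redex, $p$ is a position of $r$ and not a hole. If some $u_i$ were
  of the form $pq$ with $l'/q\neq\Omega$, then $l'/q$ would be a prefix
  of $t_i$, and it would be $\Omega$-irreducible by orthogonality. This
  is impossible since $t_i$ is soft. Thus $l'\leq r/p\leq l/p$. By
  orthogonality $p$ is the root and $l'=l$, which contradicts $r<l$.
  This ends the induction, and the case $A=\emptyset$ is the first
  assertion.

  Now let $t$ be free of minimal weight. By Lemma \ref{lem:minimal}, it
  is soft and covered by $\emptyset$. We show by induction that a soft
  subterm $s$ of $t$ which is covered by $A$ is generated from $\nt A$.
  This is clear for $s=\Omega$. Otherwise $s=r[s_1,\ldots,s_k]$, where
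  the head $r$ is a preredex and the $s_i$ are soft. It suffices to
  check that $A\cdot(r,u_i)$ covers $s_i$.

  Let $v$ be a hole of $s_i$ such that $w=\omega(s_i[\bullet]_v)$ is not
  $\Omega$. We have $s[\bullet]_{u_iv}\to_\Omega^*r[w]_{u_i}$. No
  $\Omega$-reduction applies to $r[w]_{u_i}$ below its root. Indeed $w$
  is irreducible, and every other proper subterm different from $\Omega$
  has as a prefix an irreducible subterm of $r$ different from $\Omega$.
  So either $r[w]_{u_i}$ is compatible with a pattern, or it equals
  $\omega(s[\bullet]_{u_iv})$ and is compatible with a member of $A$. In
  both cases, (\ref{eq:comp}) shows that $w$ is compatible with a member
  of $A\cdot(r,u_i)$. \qed
\end{proof}

\begin{example}
  The following variant of an example from \cite{hl91} has patterns
  $$
  f(h(a,\Omega),f(b,\Omega)),\qquad f(h(\Omega,a),f(c,\Omega)),\qquad
  h(d,d).
  $$
  Put $A=\{h(a,\Omega),h(\Omega,a)\}$ and
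  $B=\{f(b,\Omega),f(c,\Omega)\}$. Then $G_R$ contains
  $$
  \nt\emptyset\longrightarrow f(\nt A,\nt B)
  \quad\text{and}\quad
  \nt B\longrightarrow f(\nt{A\cup\{b,c\}},\nt{B\cup\{\Omega\}}).
  $$
  Every non-terminal whose set includes $A$ generates
  $h(\Omega,\Omega)$. Hence the term
  $f(h(\Omega,\Omega),f(h(\Omega,\Omega),\Omega))$ is free.
\end{example}

If $R$ has size $N$, there are $2^{O(N)}$ non-terminals and preredexes.
Testing $G_R$ for emptiness thus gives back Comon's bound.

\begin{corollary}[\cite{co00}]
  \label{cor:upper}
  Strong sequentiality of orthogonal systems is decidable in exponential
  time.
\end{corollary}

\section{Simulation of Alternating Machines}
\label{sec:hard}

This section contains the lower bound. We introduce a game played on
sets, and translate it into an orthogonal system whose grammar follows
the plays. We then show that the system is strongly sequential when one
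player wins, and not even sequential when the other one does.

\begin{definition}
  A \emph{token game} consists of a set $[n]$ of \emph{tokens}, a set
  $[m]$ of \emph{answers}, a non-empty set $S_0\subseteq[n]$ and a
  partial function $\delta:[n]\times\{1,2\}\times[m]\to[n]$. We require
  that for all $k$ and $b$, there is some $c$ such that $\delta(k,b,c)$
  is defined.
\end{definition}

The positions of the game are the non-empty sets $S\subseteq[n]$. In
each round, Builder chooses $b\in\{1,2\}$. Reader must then choose a
\emph{legal} answer, that is, some $c$ such that $\delta(k,b,c)$ is
defined for all $k\in S$. The play continues from
$\delta(S,b,c)=\{\delta(k,b,c)\mid k\in S\}$.

Let $W_d$ be the set of positions from which Reader can survive $d$
rounds. Thus $W_0$ contains all positions, and $S\in W_{d+1}$ if for
each $b$ there is a legal $c$ with $\delta(S,b,c)\in W_d$. The sets
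$W_d$ decrease, and by the requirement on $\delta$ each of them contains
all singletons. Reader \emph{wins} if $S_0\in W_d$ for all $d$.

\begin{lemma}
  \label{lem:game}
  Deciding whether Reader wins a token game is \EXP-hard.
\end{lemma}

\paragraph{The System Associated with a Game.}
We use two constants $0$ and $1$, two symbols $f_1,f_2$ of arity $2+n+m$
and a symbol $g$ of arity $2+n+1$. The first two arguments of these
symbols are called \emph{outputs}, the next $n$ are \emph{switches}, and
the remaining ones are \emph{slots}. Outputs which are holes are left
out of the notation:
\begin{align*}
  f_b(\vec x;y_1,\ldots,y_m)&=
  f_b(\Omega,\Omega,x_1,\ldots,x_n,y_1,\ldots,y_m),\\
  g(\vec x;y)&=g(\Omega,\Omega,x_1,\ldots,x_n,y).
\end{align*}
Let $\vec e_k$ be the $n$-tuple with $1$ in component $k$ and $0$
elsewhere. Let $\vec o_S$ be the $n$-tuple with $\Omega$ in the
components belonging to $S$ and $0$ elsewhere. Token $j$ is represented
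by the two terms
$$
p_{j,b}\ =\ f_b(\vec o_{\{j\}};0,\ldots,0),\qquad b\in\{1,2\}.
$$
The patterns are of three types.

\smallskip\noindent
Type (1): for $k\in[n]$ and $b,b'\in\{1,2\}$,
$$
l_{k,b,b'}=f_b(\vec e_k;y_1,\ldots,y_m),\quad\text{where }
y_c=\begin{cases}
  p_{\delta(k,b,c),b'} & \text{if $\delta(k,b,c)$ is defined,}\\
  \Omega & \text{otherwise.}
\end{cases}
$$
Type (2): for $j\in S_0$ and $b'\in\{1,2\}$,
$$
g_{j,b'}=g(\vec e_j;p_{j,b'}).
$$
Type (3): the single pattern
$$
g_0=g(\vec o_{[n]};0).
$$
The left-hand sides are obtained by putting distinct variables in the
holes. The right-hand side is the variable in output $b'$ of the root
for types (1) and (2), and the variable in output $1$ for type (3). We
call this output \emph{selected}. The resulting system $R$ is computable
from the game in polynomial time.

The system is orthogonal. Two patterns with the same root and different
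tuples $\vec e_k$ clash on a switch. If their tuples are the same, they
differ in $b'$ and clash in a slot; for type (1), this uses the
requirement on $\delta$. The pattern $g_0$ clashes with $g_{j,b'}$ in
the slot. Finally, the proper subterms of patterns are $\Omega$, $0$,
$1$ and terms $p_{j,b}$, and $p_{j,b}$ clashes with $l_{k,b,b'}$ in any
slot $c$ for which $\delta(k,b,c)$ is defined.

Informally, a pending overlap $p_{j,b}$ ignores switch $j$, which
therefore cannot be evaluated yet. But this switch is the one which
could rule out the patterns $l_{j,b,b'}$. These patterns remain pending
in their turn, and hand the token $\delta(j,b,c)$ over to slot $c$. Each
overlap ends one level further down, yet the set of tokens is passed on
indefinitely.

\begin{lemma}
  \label{lem:reader}
  If $S_0\in W_d$, then every term generated by $G_R$ from
  $\nt\emptyset$ has weight at least $d$. In particular, if Reader wins
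  then $R$ is strongly sequential.
\end{lemma}

\begin{proof}
  For $e\leq d$, call $A\subseteq O$ \emph{$e$-safe} if there is
  $S\in W_e$ such that every member of $A$ is $0$, $1$, or some
  $p_{j,b}$ with $j\in S$. The empty set is $d$-safe, and no safe set
  contains $\Omega$. By induction on $e$, it is enough to prove that if
  $A$ is $e$-safe with $e\geq 1$, then every preredex $r$ has a hole $u$
  such that $A\cdot(r,u)$ is $(e-1)$-safe. Let $S\in W_e$ witness that
  $A$ is safe, and let $M=\{a\in A\cup L\mid a\up r\}$.

  Suppose first that $r=f_b(\vec x;\vec y)$. Then $M$ consists of
  patterns $l_{k,b,b'}$ and of terms $p_{j,b}$. Let
  $V=\{j\mid p_{j,b}\in M\}$, which is a subset of $S$. There are three
  cases.
  \begin{enumerate}
  \item $x_i=\Omega$ for some $i\notin V$. All members of $M$ have $0$
    or $1$ at switch $i$, and we take this switch for $u$.
  \item Case 1 fails and $V\neq\emptyset$. As $r$ is a preredex, each
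    $y_c$ is $\Omega$ or has root $f_1$ or $f_2$. As $r$ is compatible
    with some $p_{j,b}$, $j\in V$, we get $y_c=\Omega$ for all $c$, and
    $x_i=0$ for all $i\notin V$. Hence $l_{k,b,b'}\in M$ implies
    $k\in V\subseteq S$. Choose an answer $c$, legal for $S$ and $b$,
    such that $S'=\delta(S,b,c)\in W_{e-1}$. In slot $c$, every member
    of $M$ has either $0$ or some $p_{j,b'}$ with $j\in S'$. We take
    this slot for $u$.
  \item Case 1 fails and $V=\emptyset$. Then $\vec x=\vec e_k$ for some
    $k$, so $M\subseteq\{l_{k,b,1},l_{k,b,2}\}$. These two patterns have
    the same positions and the same holes, and $r$ is a proper prefix of
    one of them. Let $u$ be a hole of $r$ which is not one of their
    holes. Then $A\cdot(r,u)$ is included in $\{0,1\}$ or in some
    $\{p_{j,1},p_{j,2}\}$. It is $(e-1)$-safe because singletons belong
    to $W_{e-1}$.
  \end{enumerate}

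  Suppose now that $r=g(\vec x;y)$, so that $M$ consists of patterns of
  types (2) and (3). If $y=\Omega$, we take the slot for $u$. Then
  $A\cdot(r,u)$ contains only $0$ and terms $p_{j,b'}$ with $j\in S_0$,
  and $S_0\in W_d\subseteq W_{e-1}$. We cannot have $y=0$, since $r$
  would then be $g_0$ itself. In the remaining case $y$ has root $f_1$
  or $f_2$, so $g_0\notin M$. If some switch of $r$ is a hole we argue
  as in case 1, and otherwise as in case 3.

  If Reader wins, $\nt\emptyset$ therefore generates no term, and by
  Theorem \ref{th:grammar} there is no free term. \qed
\end{proof}

For the converse we use the right-hand sides. Call a term
\emph{flexible} if, for every $w\in T(F)$, one of its completions is
rewritten to $w$ by $\to_R^*$. The term $\Omega$ is flexible, and further
flexible terms are obtained as follows.
\begin{quote}
  $(*)$\quad Let $r\neq\Omega$ be a prefix of a pattern $l$, and
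  $t=r[t_1,\ldots,t_k]$. Suppose that every $t_i$ is flexible, except
  possibly one, which equals $\bullet$ and stands at a hole of $l$ other
  than the selected output. Then $t$ is flexible.
\end{quote}
Indeed, the selected output is a hole of $r$, and the term placed there
can be completed and rewritten to $w$. Every other flexible $t_i$ can be
completed and rewritten to a completion of the corresponding subterm of
$l$. The result is a redex which contracts to $w$.

\begin{lemma}
  \label{lem:builder}
  If Reader does not win, there is a partial normal form $t$ such that
  $t[\bullet]_u$ is flexible for every hole $u$. In particular, $R$ is
  not sequential.
\end{lemma}

\begin{proof}
  The \emph{rank} of a position $S$ is the least $d$ such that
  $S\notin W_d$, if there is one. For each such $S$, fix a move $b(S)$
  after which all legal answers lead to positions of smaller rank. By
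  induction on the rank, define
  $$
  t_S=f_{b(S)}(\vec o_S;y_1,\ldots,y_m),\quad\text{where }
  y_c=\begin{cases}
    t_{\delta(S,b(S),c)} & \text{if $c$ is legal,}\\
    \Omega & \text{otherwise.}
  \end{cases}
  $$
  Let $h_S=f_{b(S)}(\vec o_S;\Omega,\ldots,\Omega)$. For every $k\in S$,
  this is a prefix of $p_{k,b(S)}$ and of both patterns $l_{k,b(S),b'}$.
  By $(*)$ and induction, all the $t_S$ are flexible.

  We claim that $t_S[\bullet]_u$ is flexible whenever the hole $u$ is
  not a switch of the root. The proof is by induction on the rank. Write
  $b=b(S)$. In each case we apply $(*)$.
  \begin{itemize}
  \item If $u$ is output $i$ of the root, we use the prefix $h_S$ of
    $l_{k,b,3-i}$, for any $k\in S$.
  \item If $u$ is slot $c$ of the root, then $c$ is not legal. We use
    the prefix $h_S$ of $l_{k,b,1}$, where $k\in S$ is such that
    $\delta(k,b,c)$ is undefined.
  \item If $u$ lies in the subterm $t_{S'}$ in slot $c$, and is not a
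    switch of the root of $t_{S'}$, then this subterm remains flexible
    when it is marked. We use the prefix $h_S$ of $l_{k,b,1}$, for any
    $k\in S$.
  \item Finally, let $u$ be switch $j$ of the root of the subterm
    $t_{S'}$ in slot $c$. Then $j\in S'$, so $j=\delta(k,b,c)$ for some
    $k\in S$. Putting $h_{S'}$ in slot $c$ of $h_S$ gives a prefix of
    $l_{k,b,b(S')}$, and $u$ is a hole of this pattern.
  \end{itemize}

  Now let $t=g(\vec o_{[n]};t_{S_0})$. Every occurrence of $f_1$, $f_2$
  or $g$ in $t$ has a hole among its switches, and the slot of $g$ does
  not contain $0$. So $t$ is a partial normal form.

  Let $u$ be a hole of $t$, and put $h=g(\vec o_{[n]};\Omega)$. If $u$
  is output $i$ of the root, we apply $(*)$ to the prefix $h$ of
  $g_{j,3-i}$, for any $j\in S_0$. If $u$ is switch $j$ of the root of
  $t_{S_0}$, we use the prefix $g(\vec o_{[n]};h_{S_0})$ of
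  $g_{j,b(S_0)}$. In the other cases, $u$ is a switch of the root of $t$
  or is dealt with by the claim, and we use the prefix $h$ of $g_0$.
  Thus $t[\bullet]_u$ is always flexible. In particular, one of its
  completions is rewritten to the normal form $0$, so $u$ is not an
  index. \qed
\end{proof}

\begin{theorem}
  \label{th:hard}
  Every class $\mathcal C$ as in Theorem \ref{th:main} is \EXP-hard.
  This remains true under either of the following restrictions:
  \begin{enumerate}
  \item all positions in left-hand sides have length at most two,
  \item the signature consists of two constants, three unary symbols and
    one binary symbol.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Lemmas \ref{lem:reader} and \ref{lem:builder}, Reader wins if and
  only if $R\in\mathcal C$. Hardness follows from Lemma \ref{lem:game},
  and $R$ satisfies the first restriction.

  For the second one, make $f_1$, $f_2$ and $g$ unary and add a binary
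  symbol $\pi$. Replace every list of arguments $t_1,\ldots,t_k$ by the
  comb $\pi(t_1,\pi(t_2,\ldots,\pi(t_{k-1},t_k)))$. This encoding
  preserves and reflects compatibility, and no pattern has root $\pi$,
  so the system is still orthogonal. The proof of Lemma
  \ref{lem:builder} is unchanged.

  In the proof of Lemma \ref{lem:reader}, we allow safe sets to contain
  also any members of $O$ with root $\pi$. Like $0$ and $1$, these are
  compatible with no preredex. If the comb under the root of $r$ is
  incomplete, we take for $u$ the hole at which it stops; all members of
  $M$ have $\pi$ at that position. If the comb is complete, the previous
  case analysis applies. The only change is that the set obtained in
  case 3 may now consist of terms with root $\pi$. \qed
\end{proof}

The first restriction cannot be tightened unless one accepts a
polynomial problem: an orthogonal system whose left-hand sides have only
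positions of length at most one is a constructor system, for which
strong sequentiality is decidable in polynomial time \cite{du94}. The
construction also shows, without any assumption from complexity theory,
that the failure of strong sequentiality may have no small witness.

\begin{proposition}
  For every $s$, there is an orthogonal system of size polynomial in $s$
  which has free terms, all of weight at least $2^s$.
\end{proposition}

\begin{proof}
  Apply the construction of Lemma \ref{lem:game} to a deterministic
  machine which counts up to $2^s$ in space $O(s)$ and then rejects.
  Reader does not win, but $S_0\in W_{2^s}$. We conclude by Lemma
  \ref{lem:builder}, Theorem \ref{th:grammar} and Lemma
  \ref{lem:reader}. \qed
\end{proof}

We finally turn to the classes $\mathrm{CBN}_\alpha$ of \cite{dm05}, for
$\alpha\in\{s,nv,g\}$. They are defined from an approximation $R_\alpha$
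of $R$ whose right-hand sides contain fresh variables, which may be
instantiated by arbitrary ground terms. A redex at position $u$ of
$t\in T(F)$ is \emph{$\alpha$-needed} if $R_\alpha$ cannot rewrite
$t[\bullet]_u$ to a normal form in $T(F)$. The system belongs to
$\mathrm{CBN}_\alpha$ if every reducible term of $T(F)$ has an
$\alpha$-needed redex. We need only one property of the three
approximations: if a right-hand side is a variable which occurs at depth
at least two in the left-hand side, each of them replaces it by a fresh
variable.

\begin{corollary}
  For $\alpha\in\{s,nv,g\}$, membership of an orthogonal system in
  $\mathrm{CBN}_\alpha$ is \EXP-hard.
\end{corollary}

\begin{proof}
  We use the system over the fixed signature, for which $R_\alpha$
  rewrites any redex to any ground term. Suppose that Reader wins.
  Replacing the outermost redexes of a reducible term by $\Omega$ gives
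  a partial normal form, which has a strong index. By items 1 and 3 of
  Lemma \ref{lem:omega}, the redex at this position is $\alpha$-needed.

  Otherwise, take the term $t$ of Lemma \ref{lem:builder} and fill each
  of its holes with the redex obtained from $g_0$ by filling its holes
  with $0$. The inserted redexes are the only ones in the result, for
  the same reasons that $t$ contains none. If the one at $u$ is replaced
  by $\bullet$, the others can be rewritten to produce any completion of
  $t[\bullet]_u$, and one of these rewrites to $0$. So no redex is
  $\alpha$-needed. \qed
\end{proof}

\section{The Case of NV-Sequential Systems}
\label{sec:nv}

It remains to prove the upper bound for NV-sequentiality. In this
section $R$ is any left-linear system. We first summarize NV-rewriting
by polynomially many transitions, and then build a grammar in the spirit
of Section \ref{sec:grammar}.

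Let $Q=O\cup\{\top\}$. A term without holes \emph{matches} $q\in O$ if
it has $q$ as a prefix, and it matches $\top$ if it belongs to $T(F)$.
For any term $t$, let $\val(t)$ be the set of all $q\in Q$ such that some
completion of $t$ is rewritten by $\to_{nv}^*$ to a term matching $q$.
We have $\val(\Omega)=Q$ and $\val(\bullet)=\{\Omega\}$. A hole $u$ of
$t$ is an NV-index if and only if $\top\notin\val(t[\bullet]_u)$.

\begin{lemma}
  \label{lem:sat}
  One can compute in polynomial time a set $\Delta$ of transitions
  $f(q_1,\ldots,q_k)\to q$ over $Q$ such that, for every
  $f\in F\cup\{\bullet\}$ and all terms $t_1,\ldots,t_k$,
  $$
  \val(f(t_1,\ldots,t_k))=\{\,q\mid (f(q_1,\ldots,q_k)\to q)\in\Delta
  \text{ with } q_i\in\val(t_i)\text{ for all }i\,\}.
  $$
\end{lemma}

The obvious way to test all holes at once is to compute, from the leaves
upwards, the family of the sets $\val(t[\bullet]_u)$. This costs two
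exponentials. We save one by propagating downwards the single set of
states which the context accepts.

\begin{theorem}
  \label{th:nv}
  NV-sequentiality of left-linear systems is decidable in exponential
  time.
\end{theorem}

\begin{proof}
  Let $I(t)=\{q\in O\mid q\leq t\}$. We build a grammar with
  non-terminals $\nt{A,V,I}$, where $A,V\subseteq Q$ and $I\subseteq O$.
  Such a non-terminal is to generate exactly the terms $t$ without
  $\bullet$ and without redex such that $\val(t)=V$, $I(t)=I$, and
  $\val(t[\bullet]_u)$ meets $A$ for every hole $u$. The productions are
  \begin{align*}
    \nt{A,Q,\{\Omega\}}\ &\longrightarrow\ \Omega
    &&\text{if }\Omega\in A,\\
    \nt{A,V,I}\ &\longrightarrow\
    f(\nt{A_1,V_1,I_1},\ldots,\nt{A_k,V_k,I_k})
    &&\text{for }f\in F,
  \end{align*}
  where the second type is subject to three conditions:
  \begin{itemize}
  \item $V$ is obtained from $V_1,\ldots,V_k$ by the formula of Lemma
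    \ref{lem:sat};
  \item $I$ consists of $\Omega$ and of the terms
    $f(q_1,\ldots,q_k)\in O$ with $q_i\in I_i$ for all $i$, and
    $I\cap L=\emptyset$;
  \item $A_i$ is the set of all $q_i$ which occur in a transition
    $f(q_1,\ldots,q_k)\to q$ of $\Delta$ with $q\in A$ and $q_j\in V_j$
    for all $j\neq i$.
  \end{itemize}
  Let $t=f(t_1,\ldots,t_k)$ with $\val(t_j)=V_j$ for all $j$, and let $v$
  be a hole of $t_i$. By Lemma \ref{lem:sat}, $\val(t[\bullet]_{iv})$
  meets $A$ if and only if $\val(t_i[\bullet]_v)$ meets $A_i$. An
  induction on $t$ then shows that the non-terminals generate the
  intended sets.

  Hence $R$ fails to be NV-sequential if and only if some non-terminal
  $\nt{\{\top\},V,I}$ generates a term containing $\Omega$. If $R$ and
  $F$ have total size $N$, the grammar has size $2^{O(N^2)}$ and can be
  built within a bound of the same form. \qed
\end{proof}

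\section{Conclusion}

We have shown that strong sequentiality and NV-sequentiality of
orthogonal systems are \EXP-complete. The answer to Problem~8 of
\cite{djk91} is therefore negative, unless $\mathrm{NP}=\EXP$. The lower
bound does not depend on the particular way in which sequentiality is
approximated. Any sufficient condition for sequentiality which accepts
all strongly sequential systems is at least as hard.

The grammar locates the source of this difficulty. In a constructor
system, no pattern reaches into the head of a soft subterm, and nothing
is transmitted from one head to the next. As soon as patterns may
contain one further level of defined symbols, the set of pending
overlaps can be copied and updated at every level of a term.

Two questions remain. For growing sequential systems and for the classes
$\mathrm{CBN}_{nv}$ and $\mathrm{CBN}_g$, our lower bound leaves a gap
with the known upper bounds. These classes require a normal form to be
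reached, and the automaton which recognizes normal forms can be
exponentially large, so Theorem \ref{th:nv} does not carry over. Also,
our reduction needs left-hand sides of unbounded size. It would be
useful to know which restrictions on the shape of overlaps, beyond
forward-branching systems, keep the reachable part of $G_R$ polynomial.

\begin{thebibliography}{99}

\bibitem{cks81} A.~K. Chandra, D.~C. Kozen and L.~J. Stockmeyer.
  Alternation. \emph{J. ACM} 28(1):114--133, 1981.

\bibitem{co00} H. Comon. Sequentiality, monadic second-order logic and
  tree automata. \emph{Information and Computation} 157:25--51, 2000.

\bibitem{djk91} N. Dershowitz, J.-P. Jouannaud and J.~W. Klop. Open
  problems in rewriting. In \emph{RTA 1991}, LNCS 488, 445--456.

\bibitem{du94} I. Durand. Bounded, strongly sequential and
  forward-branching term rewriting systems. \emph{J. Symbolic
    Computation} 18(4):319--352, 1994.

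\bibitem{dm05} I. Durand and A. Middeldorp. Decidable call-by-need
  computations in term rewriting. \emph{Information and Computation}
  196(2):95--126, 2005.

\bibitem{hl91} G. Huet and J.-J. L\'evy. Computations in orthogonal
  rewriting systems, I and II. In \emph{Computational Logic: Essays in
    Honor of Alan Robinson}, MIT Press, 1991.

\bibitem{ja96} F. Jacquemard. Decidable approximations of term rewriting
  systems. In \emph{RTA 1996}, LNCS 1103, 362--376.

\bibitem{km91} J.~W. Klop and A. Middeldorp. Sequentiality in orthogonal
  term rewriting systems. \emph{J. Symbolic Computation} 12(2):161--195,
  1991.

\bibitem{me04} A. Meyer. On term rewriting systems having a rational
  derivation. In \emph{FoSSaCS 2004}, LNCS 2987.

\bibitem{oy93} M. Oyamaguchi. NV-sequentiality: a decidable condition
  for call-by-need computations in term-rewriting systems. \emph{SIAM J.
    Computing} 22(1):114--135, 1993.

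\bibitem{re84} J.~H. Reif. The complexity of two-player games of
  incomplete information. \emph{J. Computer and System Sciences}
  29(2):274--301, 1984.

\bibitem{th87} S. Thatte. A refinement of strong sequentiality for term
  rewriting with constructors. \emph{Information and Computation}
  72(1):46--65, 1987.

\end{thebibliography}

\appendix
\section{Appendix: Proof Details}

This appendix proves Lemmas \ref{lem:omega}, \ref{lem:minimal},
\ref{lem:game} and \ref{lem:sat}.

\subsection{Derivation of Terms without a Strong Index}

\noindent
{\bf Lemma \ref{lem:omega}.} {\itshape The term $\omega(t)$ is the
  greatest $\Omega$-irreducible prefix of $t$, and
  $t\to_\Omega^*\omega(t)$. Moreover, (1) $\omega$ is monotone, (2) it
  is invariant under $\to_\Omega$, and (3)
  $\omega(t)\leq\omega(t[s]_u)$ whenever $t/u$ is a redex.}

\begin{proof}
  By induction on $t$, the term $\omega(t)$ is irreducible and
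  $t\to_\Omega^*\omega(t)$. Each step replaces a term by one of its
  prefixes, so $\omega(t)\leq t$.

  Let $r$ be an irreducible prefix of $t$, and let
  $t\to_\Omega t[\Omega]_u$. If $u$ were a position of $r$ other than a
  hole, then $r/u\leq t/u$ would be compatible with a pattern. So
  $r\leq t[\Omega]_u$. It follows that $r$ is a prefix of every reduct
  of $t$, and in particular of $\omega(t)$. This proves the first
  assertion, and (1) is an immediate consequence.

  If $t\to_\Omega^*t'$, then $t$ and $t'$ have the same irreducible
  prefixes, which gives (2). If $t/u$ is a redex, then
  $t\to_\Omega t[\Omega]_u\leq t[s]_u$, and (3) follows from (1) and
  (2). \qed
\end{proof}

\noindent
{\bf Lemma \ref{lem:minimal}.} {\itshape Let $t$ be a free term of
  minimal weight. Then $t$ is soft, $t[\bullet]_u$ is soft for every
  hole $u$, and the head of every soft subterm of $t$ other than
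  $\Omega$ is a preredex.}

\begin{proof}
  The term $\Omega$ is not free, so $t=f(t_1,\ldots,t_k)$. Suppose that
  $t$ is not soft, and choose some $t_i$ which has a hole. For each hole
  $v$ of $t_i$ we have $t\leq t[\bullet]_{iv}$, so $t[\bullet]_{iv}$ is
  not soft either. Thus $\omega(t_i[\bullet]_v)$ is a subterm of
  $\omega(t[\bullet]_{iv})$, and does not contain $\bullet$. Then $t_i$
  is free, which contradicts minimality. Hence $t$ is soft.

  For any hole $u$, the term $\omega(t[\bullet]_u)$ does not contain
  $\bullet$. It is therefore an irreducible prefix of $t$, and must be
  $\Omega$.

  Now let $s=t/p$ be soft and different from $\Omega$. Its head $r$ is
  compatible with some pattern $l$. Suppose that $r\not\leq l$. Then
  some hole $q$ of $l$ is a position of $r$ and not a hole of $r$. Let
  $t'=t[\Omega]_{pq}$. This is a partial normal form of smaller weight,
  and we show that it is free.

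  A hole $u\neq pq$ of $t'$ is also a hole of $t$, and
  $t'[\bullet]_u\leq t[\bullet]_u$. By monotonicity, $u$ is not a strong
  index of $t'$. As for the hole $pq$, the subterm of $t'[\bullet]_{pq}$
  at $p$ is $s[\bullet]_q$. It reduces to $r[\bullet]_q$, which is
  compatible with $l$, and then to $\Omega$. So $pq$ is not a strong
  index either, and minimality is contradicted.

  We conclude that $r\leq l$. Finally $r\neq l$, because $r\leq s$ and
  $s$ is not a redex. \qed
\end{proof}

\subsection{Simulation of Alternating Machines}

\noindent
{\bf Lemma \ref{lem:game}.} {\itshape Deciding whether Reader wins a
  token game is \EXP-hard.}

\begin{proof}
  Every language in \EXP\ is accepted by an alternating Turing machine
  working in polynomial space \cite{cks81}. By standard normalizations,
  we may assume that all its computations halt, and that on the given
  input it stays within $s\geq2$ cells. We may also assume that every
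  non-halting state $q$ has exactly two transitions $\tau_1(q,y)$ and
  $\tau_2(q,y)$, possibly equal, for each scanned symbol $y$.

  The tokens are the tuples $(q,h,i,x)$, where $q$ is a state,
  $h,i\in[s]$ and $x$ is a tape symbol. The configuration with state
  $q$, head position $h$ and tape $w_1\ldots w_s$ is represented by the
  set $\{(q,h,i,w_i)\mid i\in[s]\}$, and $S_0$ represents the initial
  configuration. The answers are the pairs $(y,d)$, where $y$ is a tape
  symbol and $d\in\{1,2\}$. The value of $\delta$ on token $(q,h,i,x)$,
  move $b$ and answer $(y,d)$ is as follows.
  \begin{itemize}
  \item If $q$ is accepting, the token is unchanged.
  \item If $q$ is rejecting, the token is unchanged when $i=1$ and
    $d=1$, or when $i>1$ and $d=2$. Otherwise $\delta$ is undefined.
  \item If $q$ is not halting, $\delta$ is undefined when $i=h$ and
    $x\neq y$. Otherwise, consider the transition $\tau_b(q,y)$ if $q$
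    is universal, and $\tau_d(q,y)$ if $q$ is existential. The new token
    is $(q',h',i,x')$. Here $q'$ and $h'$ are the state and head
    position after this transition, with $h'=h$ if the head would leave
    $[s]$. The symbol $x'$ is the one written by the transition if
    $i=h$, and is $x$ if $i\neq h$.
  \end{itemize}
  For each token and each move, some answer makes $\delta$ defined. We
  thus have a token game, computable in polynomial time.

  In a non-halting configuration, the legal answers are those in which
  $y$ is the scanned symbol. They lead to the representation of a
  successor configuration, chosen by Builder in universal states and by
  Reader in existential ones. In an accepting configuration Reader
  survives forever. In a rejecting one there is no legal answer, since
  cells $1$ and $2$ require different values of $d$. As all computations
  halt, Reader wins if and only if the input is accepted. \qed
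\end{proof}

\subsection{The Case of NV-Sequential Systems}

\noindent
{\bf Lemma \ref{lem:sat}.} {\itshape One can compute in polynomial time
  a set $\Delta$ of transitions over $Q$ which determines
  $\val(f(t_1,\ldots,t_k))$ from $\val(t_1),\ldots,\val(t_k)$ by the
  formula of Section \ref{sec:nv}.}

\begin{proof}
  For any set $\Delta$ of transitions, define $\val_\Delta$ by
  $\val_\Delta(\Omega)=Q$ and by the formula of the lemma. We start with
  the transitions
  \begin{align*}
    f(\Omega,\ldots,\Omega)&\to\Omega &&\text{for }f\in F\cup\{\bullet\},\\
    f(\top,\ldots,\top)&\to\top &&\text{for }f\in F,\\
    f(q_1,\ldots,q_k)&\to q &&\text{for }q=f(q_1,\ldots,q_k)\in O .
  \end{align*}
  We then saturate $\Delta$ as follows. Whenever a rule has pattern
  $f(q_1,\ldots,q_k)$ and right-hand side $r$, with variables read as
  $\Omega$, and $q\in\val_\Delta(r)$, we add $f(q_1,\ldots,q_k)\to q$.
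  At most $|R|\cdot|Q|$ transitions are added, so this takes polynomial
  time. It remains to show that $\val_\Delta=\val$ at the end.

  Say that a transition $f(q_1,\ldots,q_k)\to q$ is sound if
  $q\in\val(f(t_1,\ldots,t_k))$ whenever $q_i\in\val(t_i)$ for all $i$.
  The initial transitions are sound. As long as all transitions are
  sound, $\val_\Delta(t)\subseteq\val(t)$ for every $t$. An added
  transition is then sound too: we rewrite the arguments so as to obtain
  a redex, and replace it by a completion of $r$ which rewrites to a
  term matching $q$. Hence $\val_\Delta(t)\subseteq\val(t)$.

  Conversely, let a completion of $t$ rewrite in $j$ steps to a term
  matching $q$. We prove $q\in\val_\Delta(t)$ by induction on $j$, and
  then on $t$. This is clear if $t=\Omega$, so let
  $t=f(t_1,\ldots,t_k)$. If no step takes place at the root, we apply
  the induction hypothesis to the $t_i$ and use one of the initial
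  transitions.

  Otherwise, let the first step at the root use a rule with pattern
  $f(q_1,\ldots,q_k)$ and right-hand side $r$. The steps before it give
  $q_i\in\val_\Delta(t_i)$ for all $i$. The steps after it start from a
  completion of $r$, and give $q\in\val_\Delta(r)$. The transition
  $f(q_1,\ldots,q_k)\to q$ has therefore been added, and
  $q\in\val_\Delta(t)$. \qed
\end{proof}

\end{document}
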